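\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\tw}{\widetilde{2}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fil}{\mathrm{Fil}}

\title{A Periodic Extension in Dimensions $54+192k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burklund proved that $\kappa\kb^2$ is divisible by $2$ in the $54$-stem. We prove that this remains true when the three factors are moved independently along their $v_2^{32}$-periodic families. It follows that the $2$-primary $\tmf$-Hurewicz map splits in every dimension $54+192k$, and that $\Z/4$ is a direct summand of the stable stem and of the group of homotopy spheres in each of these dimensions. The proof uses $\F_2$-synthetic spectra and needs the Adams spectral sequence only through the $63$-stem.
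\end{abstract}
\maketitle

Stem-by-stem methods describe the $2$-primary stable homotopy ring $\pi_*$ in great detail through dimension $90$ \cite{Isa,WX,IWX}. Periodicity produces elements in arbitrarily high dimensions, but it says much less about the relations among them. In this paper we carry one relation through a periodic family. It is the theorem of Burklund \cite{Bur} that $\kappa\kb^2\in\pi_{54}$ is divisible by $2$.

Everything is completed at $2$. Let $M=\Sigma^{-18}M(8,v_1^8)$ and let $p\colon M\to S^0$ be the projection to the top cell. Behrens, Mahowald and Quigley \cite{BMQ} constructed a $v_2^{32}$-self map $v$ of $M$, of degree $192$, such that $h(pv^ky)=\Delta^{8k}h(py)$ for $y\in\pi_*M$. Here $h$ is the $\tmf$-Hurewicz map. Lifts $\widetilde\kappa\in\pi_{14}M$ and $\widetilde{\kb}\in\pi_{20}M$ of $\kappa$ and $\kb$ thus define families
\[
\kappa_k=pv^k\widetilde\kappa\in\pi_{14+192k},\qquad \kb_k=pv^k\widetilde{\kb}\in\pi_{20+192k}.
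\]
The group $\pi_{54+192k}\tmf$ is $\Z/4$, its element of order $2$ is $\Delta^{8k}\kappa\kb^2$ \cite[Chapter 9]{BR}, and $h$ maps onto it \cite{BMQ}. This shows that a product $\kappa_k\kb_l\kb_m$ is divisible by $2$ only modulo the kernel of $h$. Carrick and Davies \cite{CD} prove that many further families of products are nonzero. As they point out, families with the same initial element are in general known to agree only along a progression of unspecified modulus, which comes from the periodicity theorem \cite{HS}. We obtain the extension for all indices.

\begin{thm}\label{thm:main}
The lifts $\widetilde\kappa$ and $\widetilde{\kb}$ can be chosen so that, for all $k,l,m\ge0$, the element
\[
\kappa_k\kb_l\kb_m\in\pi_n,\qquad n=54+192(k+l+m),
\]
is divisible by $2$ and not by $4$. Every $y$ with $2y=\kappa_k\kb_l\kb_m$ generates a direct summand $\Z/4$ of $\pi_n$, which $h$ maps isomorphically onto $\pi_n\tmf$.
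\end{thm}

The case $k=l=m=0$ is Burklund's theorem, and its synthetic form is an input to our proof. Since $n\equiv6\bmod 8$ and $n+2$ is not a power of $2$, the group $\Theta_n$ of homotopy spheres is isomorphic to $\pi_n$ at the prime $2$ \cite{KM,Bro}. So $\Z/4$ is also a summand of $\Theta_{54+192k}$ for every $k\geq 0$. We deduce Theorem \ref{thm:main} from a statement that does not involve the self-map.

\begin{thm}\label{thm:smash}
There are lifts $\widetilde\kappa$ and $\widetilde{\kb}$ such that $2\widetilde\kappa=0$ and $\widetilde\kappa\wedge\widetilde{\kb}\wedge\widetilde{\kb}$ is divisible by $2$ in $\pi_{54}(M\wedge M\wedge M)$.
\end{thm}

To prove this we work in Pstr\k{a}gowski's category of $\F_2$-synthetic spectra \cite{Pst}. We grade by stem and filtration, so our $\pi_{n,s}$ is the $\pi_{n,n+s}$ of \cite{Bur}, and the categorical suspension is $\Sigma^{1,-1}$. We write $\Fil^s\pi_n$ for the elements of Adams filtration at least $s$. We use three properties of the synthetic sphere $\Ss$. The first two are part of \cite[Theorem 9.19]{BHS} or follow directly from it.

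\begin{itemize}
\item There are elements $\tau\in\pi_{0,-1}$ and $\tw\in\pi_{0,1}$ with $\tau\tw=2$. The homotopy of $C\tau$ is the Adams $E_2$-page. Inverting $\tau$ gives a realization functor to spectra, and the image of $\pi_{n,s}\to\pi_n$ is $\Fil^s\pi_n$.
\item Suppose that every nonzero Adams differential landing in stem $n$ and filtration at least $s$ starts in filtration at least $s-m-1$. Then $\tau^m$ annihilates the kernel of $\pi_{n,s}\to\pi_n$. For $m=0$ this map is injective.
\item By the proof of \cite[Theorem 1]{Bur}, there is an element $x\in\pi_{54,9}$ detected by $h_0h_5i$ with
\begin{equation}\label{eq:bur}
\tw x=\eta\{h_5Pd_0\}+\tau^2\kappa\kb^2,\qquad \tau^2\tw x=\tau^4\kappa\kb^2 .
\end{equation}
\end{itemize}

We use the same symbol for a synthetic object or map and for its realization. A statement holds \emph{classically} if it holds after realization. Let $L$ be $K(1)$-localization. An element or map is \emph{$K(1)$-trivial} if $L$ sends its realization to zero. For $n\geq 3$ let $J_n\subset\pi_n$ be the $v_1$-periodic summand, which maps isomorphically onto $\pi_nLS^0$. It vanishes for $n\equiv4,5,6\bmod 8$. For $n\equiv 3\bmod 4$ it is cyclic, and we call a generator $\rho_n$.

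We also need the following facts about the classical Adams spectral sequence. They can be read from the charts of \cite{IWX}; see also \cite[Chapter 11]{BR}, \cite{Isa} and \cite[Section 2]{WX}. Groups in stems at most $20$ will be used without comment.

\begin{itemize}
\item[(A)] $\Fil^s\pi_n\subset J_n$ when $(n,s)$ is one of
\[
(24,6),\ (25,0),\ (26,7),\ (29,0),\ (31,6),\ (32,7),\ (36,7),\ (43,0),\ (44,7),\ (45,10),\ (62,11).
\]
Moreover $\pi_{55}=\Fil^{10}\pi_{55}=J_{55}\cong\Z/16$ and $\Fil^{10}\pi_{63}=J_{63}\cong \Z/128$.
\item[(B)] $2\pi_{22}=0$, and $\Fil^8\pi_{22}=\Z/2\{\epsilon\kappa\}$ is detected by $Pd_0$. The group $\pi_{28}=\Z/2\{\epsilon\kb\}$ is detected by $Pg=d_0^2$. Further, $\pi_{23}=\Fil^4\pi_{23}$, $\pi_{24}=\Fil^5\pi_{24}$, and
\[
\Fil^7\pi_{23}=\Z/2\{4\nu\kb\}\oplus J_{23},\qquad \Fil^7\pi_{35}=\Z/2\{\eta\kappa\kb\}\oplus J_{35}.
\]
\item[(C)] No nonzero differential lands in stem $23$. Those landing in stems $22$, $24$, $25$, $28$, $31$, $35$, $36$, $43$ or $44$ start in filtration at least $7$. Those landing in stem $29$ start in filtration at least $6$. Those landing in stem $55$, or in stem $62$ and filtration at least $13$, start in filtration at least $9$.
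\end{itemize}
Thus $\pi_{n,s}\to\pi_n$ is injective for $n=23$, for $s\le8$ in the nine stems listed in (C), and for $n=55$ and $s\le10$. We also get
\begin{equation}\label{eq:tors}
\tau\pi_{29,8}=0,\qquad \pi_{36,8}=0,\qquad \tau^3\pi_{62,13}=0,\qquad \tau^2\tw\kappa=0,
\end{equation}
where the last relation comes from $d_3(h_0h_4)=h_0d_0$.

For $e=2,3$ let $N_{2^e}$ be the fiber of $\tw^e\colon\Ss\to\Sigma^{0,-e}\Ss$, and put $N=N_8$. There are exact sequences
\[
\pi_{n+1,s-1}\xrightarrow{\tw^e}\pi_{n+1,s+e-1}\xrightarrow{\ i\ }\pi_{n,s}N_{2^e}\xrightarrow{\ q\ }\pi_{n,s}\xrightarrow{\tw^e}\pi_{n,s+e},
\]
and there is a map $j\colon N_4\to N$ with $qj=q$ and $ji=\tw i$.

\begin{lem}\label{lem:van}
If $(n,s)$ is one of $(24,6)$, $(25,8)$, $(31,6)$, $(43,6)$, $(44,8)$, then every $K(1)$-trivial $y\in\pi_{n,s}N$ is classically zero.
\end{lem}

\begin{proof}
By (A), $qy$ realizes to a $K(1)$-trivial element of $J_n$, that is, to zero. By (C), $qy=0$. So $y=iy'$ with $y'\in\pi_{n+1,s+2}$, and $y'$ realizes into $J_{n+1}$ by (A). As $iy'$ is $K(1)$-trivial, this realization lies in $8J_{n+1}$ and is killed by $i$.
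\end{proof}

Multiplication by $\tw^3$ on $N$ factors through an element of $\pi_{0,3}N=0$. Hence $N\wedge N\simeq N\vee\Sigma^{-1,-2}N$. Fix a section $\delta$ of $1\wedge q$ and a retraction $r$ of $1\wedge i$ with $r\delta=0$. The dual of $N$ is $\Sigma^{1,2}N$, so
\begin{equation}\label{eq:end}
\End_{n,s}:=[\Sigma^{n,s}N,N]\cong\pi_{n-1,s-2}N\oplus\pi_{n,s}N,
\end{equation}
compatibly with realization and with $L$.

\begin{lem}\label{lem:self}
There are self-maps $V$ of $N_4$ and of $N$, of degree $(8,4)$, which realize to $K(1)$-equivalences and satisfy $jV=Vj$. On $N$ we have $qVi=\tw\sigma$, and on $N\wedge N$ we have
\[
(V\wedge1)\delta=\delta V,\qquad 1\wedge V-V\wedge1=\pm\tw\sigma\,\delta r .
\]
The classical fiber of $V^2\colon N\to\Sigma^{-16}N$ is $M$.
\end{lem}

\begin{proof}
We have $\pi_{7,s}=0$ for $s\ge5$, $\pi_{8,s}=0$ for $s\ge4$, and $\pi_{9,s}=0$ for $s\ge6$. So $f\mapsto qfi$ is an isomorphism $[\Sigma^{8,4}N_{2^e},N]\cong\pi_{7,5-e}$, and there is a self-map $V$ of $N_{2^e}$ with $qVi=\tw^{4-e}\sigma$. The maps $jV$ and $Vj$ both correspond to $\tw^2\sigma$, so they agree. The complex $e$-invariant of $2^{4-e}\sigma$ has order $2^e$, so $V$ is a $K$-theory isomorphism \cite[Section 12]{Ada}. In particular $\End_{8,4}=\Z/8\{V\}$ acts faithfully on $K_*N$.

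Write self-maps of $N\wedge N$ as $2\times2$ matrices. In degree $(8,4)$ the entry from $N$ to $\Sigma^{-1,-2}N$ lies in $\End_{9,6}$, which is zero by \eqref{eq:end}. So $V\wedge1$ is diagonal with entries $V$. For $1\wedge V$, the other off-diagonal entry is $1\wedge qVi=\pm\tw\sigma$. The $K$-module self-maps of $K\wedge N$ of degree $8$ form a group $\Z/8$, generated by the fourth power of the Bott class. Hence $1\wedge V$ and $V\wedge1$ act on $K_*(N\wedge N)$ by the same scalar, and their diagonal entries agree.

The self-map defining $M(8,v_1^8)$ has filtration $8$ in the modified Adams spectral sequence \cite[Section 6]{BHHM}, \cite[Section 2]{BMQ}. That is, it is the realization of an element of $\End_{16,8}$. This group has order at most $8$, because $\pi_{15,6}\cong\Z/8$ and $\pi_{16,8}=\pi_{17,10}=0$. It is therefore generated by $V^2$, and the self-map is an odd multiple of $V^2$.
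\end{proof}

Neither $\kappa$ nor $\kb$ lifts to the fiber of $V$, so we correct $V$ by $\epsilon\in\pi_{8,3}$. On both $N_4$ and $N$ put
\[
W=\tau V+\epsilon .
\]
This is still a $K(1)$-equivalence. Since $2\epsilon=\epsilon^2=0$ in $\pi_*$, we have $W^2=V^2$ classically. Let $G$ and $F$ be the fibers of $W$ on $N_4$ and on $N$ respectively. They are $K(1)$-acyclic. We write the fiber sequence for $F$ as
\[
\Sigma^{-9,-2}N\xrightarrow{\ \partial\ }F\xrightarrow{\ \pr\ }N\xrightarrow{\ W\ }\Sigma^{-8,-3}N,
\]
and use the letters $\partial$ and $\pr$ for $G$ and $M$ as well. There is a map $\gamma\colon G\to F$ with $\pr\,\gamma=j\,\pr$ and $\gamma\partial=\partial j$. There is also a classical map $\iota\colon F\to M$ with $\pr\,\iota=\pr$ and $\iota\partial=\partial W$.

\begin{lem}\label{lem:lifts}
There are lifts $a_0\in\pi_{14,2}G$ of $\tau^2\kappa$ and $b\in\pi_{20,2}F$ of $\tau^2\kb$ such that, with $a=\gamma a_0$,
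\begin{enumerate}
\item $\pr(a)\wedge\pr(b)=\tau^2\kb\,\delta(\pr(a))$ in $\pi_{34,4}(N\wedge N)$;
\item $2\iota a=0$ in $\pi_{14}M$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi_{14,7}=\pi_{20,7}=0$, the elements $\kappa$ and $\kb$ lift to $N$ in filtration $4$. Modulo $\tau$, the map $qV$ sends these lifts into the Massey products $\langle h_0h_3,h_0^3,-\rangle\subset\langle h_3,h_0^4,-\rangle$ of $d_0$ and $g$. These are $Pd_0$ and $Pg$, with no indeterminacy. So by (B), classically, $qV$ sends the lifts to $\epsilon\kappa$ and $\epsilon\kb$. The same holds for all other classical lifts, since $qVi=2\sigma$ and $2\pi_{22}=2\pi_{28}=0$. Hence $qW$ classically annihilates every lift of $\kappa$ or $\kb$ to $N$, and therefore also every lift of $\kappa$ to $N_4$.

\begin{itemize}
\item \emph{Construction of $a_0$.} By \eqref{eq:tors}, $\tau^2\kappa$ has a lift $\hat\kappa\in\pi_{14,2}N_4$. The group $\pi_{14}LN_4$ is generated by $i\rho_{15}$, and $\rho_{15}$ has filtration $4$, so we may take $\hat\kappa$ to be $K(1)$-trivial. Modulo $\tau$ we have $q\hat\kappa=0$, so $\hat\kappa$ reduces to $0$ or $i(h_0^2h_4)$. Both are killed by $c_0$. Thus $W\hat\kappa=\tau y$ for some $y\in\pi_{22,6}N_4$.

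The element $qy$ is classically zero, so it is zero by (C). Write $y=iy'$ with $y'\in\pi_{23,7}$. By (B) and $K(1)$-triviality, $y'$ realizes into $\Z/2\{4\nu\kb\}\oplus4J_{23}\subset4\,\Fil^5\pi_{23}$. By (C), $y'\in\tw^2\pi_{23,5}$. So $y=0$, and $\hat\kappa$ lifts to $a_0\in\pi_{14,2}G$.

\item \emph{Construction of $b$.} Let $\hat b\in\pi_{20,3}N$ lift $\tau\kb$, and consider $z=r(j\hat\kappa\wedge\hat b)\in\pi_{35,7}N$. It is $K(1)$-trivial, so $qz$ realizes to $0$ or $\eta\kappa\kb$ by (B). Adding $i(\eta\kb)$ to $\hat b$ changes this realization by $\eta\kappa\kb$. By (C) we may therefore assume $qz=0$. Then $z\in i\pi_{36,9}$, and $\tau z=0$ by \eqref{eq:tors}.

Next, $qW\hat b\in\pi_{28,6}$ is classically zero, hence zero. So $W\hat b\in i\pi_{29,8}$, and $\tau W\hat b=0$ by \eqref{eq:tors}. Let $b$ be a lift of $\tau\hat b$. The two sides of (1) agree after applying $1\wedge q$, and both are killed by $r$. This proves (1).

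\item \emph{The order of $\iota a$.} We argue classically. Write $2\hat\kappa=iy$ with $y\in\pi_{15}$. Then $2j\hat\kappa=i(2y)$ is $K(1)$-trivial and $2y\in J_{15}$, so $2j\hat\kappa=0$. Hence $2a=\partial w$ for some $w\in\pi_{23}N$. The map $\pi_{15}N\to\pi_{15}LN$ is onto, so after subtracting an element of $W\pi_{15}N$ we may assume that $w$ is $K(1)$-trivial.

By (B) and (C), $\pi_{23,3}N\to\pi_{23}N$ is onto. Thus $Ww$ is the realization of a $K(1)$-trivial element of $\pi_{31,6}N$, and it vanishes by Lemma \ref{lem:van}. We conclude that $2\iota a=\partial Ww=0$.\qedhere
\end{itemize}
\end{proof}

The first main step is to lift Burklund's relation from the sphere to $F$.

\begin{prop}\label{prop:rel}
Classically, $\kb^2a$ is divisible by $2$ in $\pi_{54}F$.
\end{prop}

\begin{proof}
Let $G'$ be the fiber of $qW\colon N_4\to\Sigma^{-8,-3}\Ss$. It is $G$ with the bottom cell removed. There are cofiber sequences
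\[
\Sigma^{-9,-2}\Ss\xrightarrow{\ \partial'\ }G'\xrightarrow{\ \pr\ }N_4,
\qquad
\Sigma^{-10,-3}\Ss\xrightarrow{\ \partial i\ }G\longrightarrow G'\xrightarrow{\ w\ }\Sigma^{-9,-4}\Ss,
\]
with $iw=\pm W\pr$ and $w\partial'=\pm\tw^2$. Let $a'\in\pi_{14,2}G'$ be the image of $a_0$.

\begin{itemize}
\item By \eqref{eq:bur}, \eqref{eq:tors} and $\tw\eta=0$ we have $\tw^2x=0$. So $x$ lifts to $\hat x\in\pi_{54,9}N_4$. After adding a multiple of $i\rho_{55}$, which (A) allows, $\hat x$ is $K(1)$-trivial.

\item Since $c_0h_0=0$, the element $\epsilon x$ is divisible by $\tau$. Hence $qW\hat x=\tau qV\hat x+\epsilon x$ lies in $\tau\pi_{62,13}$. By \eqref{eq:tors}, $\tau^2\hat x$ lifts to an element $x'\in\pi_{54,7}G'$.

\item The element $wx'\in\pi_{63,11}$ realizes into $J_{63}$. As $iwx'$ is $K(1)$-trivial, it realizes into $4J_{63}$. After changing $x'$ by an element of $\partial'\pi_{63,9}$, we may assume that $wx'$ is classically zero. Then $x'$ lifts classically to some $x_0\in\pi_{54}G$.

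\item Put $d=\tw x'-\tau^2\kb^2a'\in\pi_{54,8}G'$. By \eqref{eq:bur} we have $q\,\pr(d)=0$, so $\pr(d)=iy$ with $y\in\pi_{55,9}$. By (A) and (C), $\pi_{55,9}\cong J_{55}$. Since $\pr(d)$ is $K(1)$-trivial, $y$ is divisible by $4=\tau^2\tw^2$. Therefore $\pr(d)=0$, and $d=\partial't$ for some $t\in\pi_{63,10}$.

\item By (A), $t$ realizes into $J_{63}$. Classically $d$ is the image of $2x_0-\kb^2a_0$, so $4t=\pm wd=0$ classically.

\item By (A) and (C) there is an element $z\in\pi_{55,7}N_4$ such that $qz$ realizes to an element of order $4$. Then $qWz\in\pi_{63,10}$ realizes into $J_{63}$, and we claim that it has order $4$ there. Indeed, for $n=55$ and $n=63$ the kernel of $q$ on $\pi_nLN_4$ is $\eta\,\pi_{n-1}LN_4$. So the equivalence $LW$ induces an isomorphism between the images of $q$ in these two degrees.

As $J_{63}$ is cyclic, $t$ is classically a multiple of $qWz$. But $\partial'qW=0$, so $d$ is classically zero.
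\end{itemize}

It follows that $2x_0-\kb^2a_0=\partial i(u)$ for some $u\in\pi_{64}$. We need no information about $u$. Classically $\gamma\partial i=\partial ji=2\partial i$, and so
\[
\kb^2a=2\bigl(\gamma x_0-\partial i(u)\bigr).\qedhere
\]
\end{proof}

The second step compares the external product with multiplication by $\kb$.

\begin{prop}\label{prop:mult}
There is a map of spectra $\psi\colon F\to F\wedge M$ such that
\[
a\wedge\iota b\equiv\kb\,\psi(a)\pmod{2\pi_{34}(F\wedge M)}.
\]
\end{prop}

\begin{proof}
Put $X=N\wedge N$ and let $Q$ be the pullback of $F\wedge N\to X\leftarrow N\wedge F$. There are cofiber sequences
\begin{gather*}
Q\longrightarrow X\xrightarrow{(W\wedge1,\,1\wedge W)}\Sigma^{-8,-3}(X\vee X),\\
\Sigma^{-18,-4}X\xrightarrow{\ \partial\wedge\partial\ }F\wedge F\longrightarrow Q\xrightarrow{\ \omega\ }\Sigma^{-17,-5}X .
\end{gather*}
By Lemma \ref{lem:self}, $(W\wedge1)\delta=(1\wedge W)\delta=\delta W$. So $\delta\,\pr$ lifts to a map $\delta_Q\colon F\to Q$.

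\begin{itemize}
\item \emph{Classically, $a\wedge b$ maps to $\kb\,\delta_Q(a)$ in $\pi_{34}Q$.} Let $\Phi\in\pi_{34,4}Q$ be the image of $a\wedge b$ minus $\tau^2\kb\,\delta_Q(a)$. By Lemma \ref{lem:lifts}(1) it maps to zero in $X$. So it is the boundary of an element
\[
y\in\pi_{43,6}(X\vee X)\cong(\pi_{43,6}N\oplus\pi_{44,8}N)^{\oplus2}.
\]
Both $F$ and $F\wedge F$ are $K(1)$-acyclic, so $\Phi$ is $K(1)$-trivial. Hence $Ly$ comes from $\pi_{35}LX\cong\Z/8$. This group is generated by $\delta$ applied to a lift of $\rho_{35}$. Since $\rho_{35}$ has filtration $17$ and $\pi_{35,20}=0$, the map $\pi_{35,3}X\to\pi_{35}LX$ is onto. We may therefore take $y$ to be $K(1)$-trivial. Then $y$ is classically zero by Lemma \ref{lem:van}, and so is $\Phi$.

\item \emph{The map $f=r\omega\delta_Q\colon F\to\Sigma^{-18,-7}N$ is classically killed by $\sigma$.} The composite $f\partial$ factors through $F$, so it is a $K(1)$-trivial element of $\End_{9,5}\cong\pi_{8,3}N\oplus\pi_{9,5}N$. We have $\pi_{8,3}=\Z/2\{\epsilon\}$, $\pi_{9,5}=\Z/2\{\mu\}$ and $\pi_{10,7}=0$. Both $\mu$ and $\epsilon$ are nonzero in $\pi_*LS^0$; for $\epsilon$ this follows from $\eta\epsilon=\eta^2\sigma+\nu^3$. Also $2\pi_9LS^0=0$. Hence $f\partial=0$, and $f=f_1\pr$ with $f_1\in\End_{18,7}$.

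The groups $J_{16}$, $J_{17}$ and $J_{18}$ are generated by classes of filtration at least $7$ that are killed by $\tw$. By \eqref{eq:end}, the map $\End_{17,5}\to[\Sigma^{17}LN,LN]$ is therefore onto. Choose $f_2\in\End_{17,5}$ so that
\[
\sigma f_1-f_2W\in\End_{25,8}\cong\pi_{24,6}N\oplus\pi_{25,8}N
\]
is $K(1)$-trivial. By Lemma \ref{lem:van} it is classically zero. So classically $\sigma f=f_2W\pr=0$.
\end{itemize}

From now on we work classically, and put $Y=F\wedge M$. Since $\partial W=0$ in $F$, Lemma \ref{lem:self} gives
\[
(1\wedge\iota)(\partial\wedge\partial)=(\partial\wedge\partial)(1\wedge W)=(\partial\wedge\partial)(W\wedge1\pm2\sigma\delta r)=2\varphi,
\]
where $\varphi=\pm\sigma(\partial\wedge\partial)\delta r\colon\Sigma^{-18}X\to Y$. Let $Q'$ be the cofiber of
\[
(\partial\wedge\partial,-\varphi)\colon\Sigma^{-18}X\to(F\wedge F)\vee Y .
\]
The map $(1\wedge\iota,2)\colon(F\wedge F)\vee Y\to Y$ extends to a map $\lambda\colon Q'\to Y$. There is also a cofiber sequence
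\[
Y\longrightarrow Q'\longrightarrow Q\xrightarrow{\ \pm\varphi\omega\ }\Sigma Y .
\]
As $\sigma f=0$, we have $\varphi\omega\delta_Q=0$. So $\delta_Q$ lifts to a map $\delta'\colon F\to Q'$. Put $\psi=\lambda\delta'$.

The image of $a\wedge b$ in $Q'$ and the element $\kb\,\delta'(a)$ agree in $Q$. Their difference therefore comes from $\pi_{34}Y$. Since $\lambda$ restricts to multiplication by $2$ on $Y$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smash}]
Take $\widetilde\kappa=\iota a$ and $\widetilde{\kb}=\iota b$. Then $2\widetilde\kappa=0$ by Lemma \ref{lem:lifts}. Applying Proposition \ref{prop:mult} twice, we find that modulo $2\pi_{54}(F\wedge M\wedge M)$,
\[
a\wedge\iota b\wedge\iota b\equiv\kb\,\psi(a)\wedge\iota b=\kb\,(\psi\wedge1)(a\wedge\iota b)\equiv(\psi\wedge1)\psi(\kb^2a).
\]
The last term is divisible by $2$ by Proposition \ref{prop:rel}. Now apply $\iota\wedge1\wedge1$.
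\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $pv^k\wedge pv^l\wedge pv^m$ sends $\widetilde\kappa\wedge\widetilde{\kb}\wedge\widetilde{\kb}$ to $\kappa_k\kb_l\kb_m$. So this product equals $2y$ for some $y$. Its Hurewicz image is $\Delta^{8(k+l+m)}\kappa\kb^2$, the element of order $2$ in $\pi_n\tmf\cong\Z/4$. Hence the product is not divisible by $4$, and for any such $y$ the element $h(y)$ is a generator. Finally $2\kappa_k=0$, so $4y=0$. Thus $h$ restricts to an isomorphism on the subgroup generated by $y$, and this subgroup is a complement to the kernel of $h$.
\end{proof}

We close with the limits of the argument. Theorem \ref{thm:smash} applies to any self-maps of $M$, and they need not commute with any multiplication. It does use the particular lifts of Lemma \ref{lem:lifts}. Changing a lift on the bottom two cells of $M$ introduces terms from the $71$- and $72$-stems, and we make no claim about the resulting families. There is also a similar extension in $\pi_{150}\tmf\cong\Z/8$, with target $\Delta^4\kappa\kb^2$. We do not know whether it lifts to the sphere. Our method would need the Adams spectral sequence near dimension $160$.

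\subsection*{Acknowledgments}
The strategy of lifting to $M(8,v_1^8)$ is due to \cite{BHHM,BMQ}, and synthetic Adams periodicity is used for such lifts in \cite{CD}. The map $W$ is modelled on the observation of Bruner and Rognes \cite[Section 9.5]{BR} that $c_4$ and $\epsilon$ act identically on the $c_4$-power torsion in $\pi_*\tmf$. Proposition \ref{prop:mult} was suggested by the idempotence of towers of generalized Moore spectra \cite{HSt}.

\end{document}
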